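\documentclass[leqno,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\Abs}{\|}{\|}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}
\newcommand{\qandq}{\quad\text{and}\quad}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Tangent cones of Hermitian Yang--Mills connections\\ via a matrix maximum principle}
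\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Jacob, S\'a Earp and Walpuski proved that a projectively Hermitian Yang--Mills connection has a unique tangent cone at an isolated singularity modelled on a sum of $\mu$--stable bundles over $\P^{n-1}$.
  We derive their theorem from the fact that a Hermitian Yang--Mills metric and its inverse are both subharmonic as matrices.
  One argument covers simple and decomposable bundles, and its decay exponent does not depend on the connection.
\end{abstract}

{\small\medskip\noindent\textbf{MSC2010:} 53C07; 35B50, 32Q15}

\section{Introduction}

Let $A$ be a unitary connection on a Hermitian vector bundle $(E,H)$ over a K\"ahler manifold of dimension $n\geq2$.
Write $A^\circ$ for the induced projective unitary connection and $\rF_A^\circ$ for the trace-free part of the curvature.
One calls $A$ projectively Hermitian Yang--Mills ($\P$HYM) if
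\begin{equation*}
  \rF_A^{0,2}=0 \qandq i\Lambda\rF_A^\circ=0.
\end{equation*}
A $\P$HYM connection defined away from a point is admissible if its curvature is square integrable near that point.
Such connections occur at the isolated singularities of $\mu$--stable reflexive sheaves, by the work of Bando and Siu \cite{BS}.
Jacob, S\'a Earp and Walpuski \cite{JSW} determined their asymptotics when the sheaf is locally the pullback of a sum of $\mu$--stable bundles under the projection $\sigma\colon\C^n\setminus\set{0}\to\P^{n-1}$.
The purpose of this note is to give a simpler proof of their result, in the following form.
Throughout, $\omega_0=\frac i2\del\delbar\abs{z}^2$ and $B_R\subset\C^n$ is the open ball of radius $R$ about the origin.

\begin{theorem}
  \label{Thm_Main}
  Let $\sF$ be a direct sum of $\mu$--stable holomorphic vector bundles over $\P^{n-1}$, with underlying complex vector bundle $F$, and let $\omega=\omega_0+O(\abs{z}^2)$ be a K\"ahler form on $\bar B_R$.
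  Suppose that $A$ is an admissible $\P$HYM connection on $(E,H)$ over $B_R\setminus\set{0}$ with $(E,\delbar_A)\cong\sigma^*\sF$.
  Then there are a Hermitian metric $K$ on $F$, a unitary connection $A_*$ on $\sigma^*(F,K)$ pulled back from $S^{2n-1}$, and an isometry $(E,H)\cong\sigma^*(F,K)$ under which
  \begin{equation*}
    \abs{z}^{k+1}\abs{\nabla_{A_*}^k(A^\circ-A_*^\circ)}\leq D_k\abs{z}^\alpha
    \quad\text{for all } k\geq0 \text{ and } 0<\abs{z}\leq R/2.
  \end{equation*}
  The exponent $\alpha>0$ depends only on $\omega$ and $\sF$.
  The constants $D_k$ depend only on $\omega$, $\sF$ and $A|_{B_R\setminus B_{R/2}}$.
\end{theorem}

\begin{remark}
  The main theorem of \cite{JSW}, in the version of January 2017 to which we refer, gives the rate $\abs{z}^\alpha$ for simple $\sF$ and the rate $(-\log\abs{z})^{-1/2}$ in general.
  Its constants, including $\alpha$, may also depend on $\Abs{\rF_A}_{L^2}$.
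  Theorem~\ref{Thm_Main} implies both estimates, because $t^\alpha(-\log t)^{1/2}$ is bounded on $(0,1)$.
  The condition $\abs{z}\leq R/2$ only keeps us away from $\del B_R$, where no regularity is assumed.
  If $A$ is smooth up to $\del B_R$, one extends the isometry smoothly over the outer annulus, and the estimate holds there by compactness.

  We do not claim the power rate for decomposable $\sF$ as new: Chen and Sun \cite[Remark 1.2]{CS1} already attribute it to \cite{JSW}.
\end{remark}

The proof in \cite{JSW} compares $H$ with a conical metric by means of a positive endomorphism $h$.
It bounds $\log h$, proves Morrey estimates for $\nabla\log h$, and converts these into pointwise estimates using the interior estimate of Bando and Siu \cite[Proposition 1]{BS}.
The detailed proof of the latter in \cite[Appendices C and D]{JW} is a further Morrey argument.
Collins, Picard and Yau \cite[Section 4]{CPY} follow the same route on the conifold.
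Uniqueness of tangent cones is also known under a quadratic curvature bound, by Yang's \L ojasiewicz inequality \cite{Yang}, and for much more general sheaves, by the complex-geometric methods of Chen and Sun \cite{CS1,CS2}.

Our proof needs neither Morrey estimates nor the Bando--Siu interior estimate.
Up to a bounded error, $h$ and $h^{-1}$ are subharmonic in the sense of Hermitian matrices.
If $1\leq h\leq1+\delta$, then
\begin{equation*}
  h+(1+\delta)h^{-1}\leq2+\delta,
\end{equation*}
so a single harmonic section bounds $h$ from above and from below.
On a smaller ball that section is almost parallel, and the inequality of arithmetic and geometric means shows that $\delta$ has improved to $\frac34\delta$.
Iterating gives the decay.
The same statement for the trivial bundle is a Liouville theorem, which yields the derivative estimates.

Several ingredients are borrowed.
The conical metric and the reduction in Section~\ref{Sec_Reduction} come from \cite{JSW}, and bounding $\log\tr h$ by slicing is an idea of \cite{BS}.
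The formulae for $\Delta h^{\pm1}$ are classical, and their traces are used in \cite{D1,UY}.
The study of Hermitian Yang--Mills metrics through subharmonicity of norms and dual norms goes back to Coifman and Semmes \cite{CoS}; see also Lempert \cite{L}.
The maximum principle for matrices is proved as in Hamilton \cite{Ham}.
The displayed inequality is the one behind Kantorovich's inequality.
Improving oscillation from scale to scale is the method of De Giorgi and Moser, which Caffarelli \cite{Caf} applied to systems, and the blow-up argument for the gradient follows Donaldson \cite{D1,D3}.
What appears to be new is the two-sided comparison in Proposition~\ref{Prop_Pinching}.

\section{Reduction to an equation for an endomorphism}
\label{Sec_Reduction}

After a dilation we may assume that $R=3/2$.
Set $\dot B_r:=\set{0<\abs{z}\leq r}$ and $S_r:=\set{\abs{z}=r}$.

Write $\sF=\bigoplus_j\sF_j$ with $\sF_j$ $\mu$--stable, and normalise $\omega_{FS}$ by $\sigma^*\omega_{FS}=i\del\delbar\log\abs{z}^2$.
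By the Donaldson--Uhlenbeck--Yau Theorem \cite{D1,D2,UY} there are a Hermitian metric $K_j$ on $\sF_j$ and a real number $\mu_j$ such that
\begin{equation*}
  \eta_j:=i\rF_{K_j}-\mu_j\,\omega_{FS}\cdot\id
  \quad\text{satisfies}\quad \Lambda_{\omega_{FS}}\eta_j=0.
\end{equation*}
Set $K:=\bigoplus_jK_j$.
The metric $\bigoplus_j\abs{z}^{2\mu_j}\sigma^*K_j$ on $\sigma^*\sF$ has curvature $-i\bigoplus_j\sigma^*\eta_j$.
Multiplication by $\bigoplus_j\abs{z}^{\mu_j}$ takes this metric to $\sigma^*K$ and its Chern connection to
\begin{equation*}
  A_*:=\bigoplus_j\left(\sigma^*A_{K_j}+\mu_j(\del-\delbar)\log\abs{z}\cdot\id\right),
\end{equation*}
where $A_{K_j}$ is the Chern connection of $K_j$.
This connection is pulled back from $S^{2n-1}$.
In particular, $A_*$ and all of its parallel endomorphisms are invariant under the dilations $m_r(z):=rz$, and $\abs{\rF_{A_*}}=O(\abs{z}^{-2})$.
Thus $\rF_{A_*}\in L^2(B_1)$ if $n\geq3$.
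The same is true for $n=2$, since then $\eta_j=0$.

From now on $\nabla=\del+\delbar$ denotes the covariant derivative of $A_*$ on $\End(\sigma^*F)$, and $\Lambda$ refers to $\omega$.
Since $\Lambda_{\omega_0}\sigma^*\eta_j$ is a multiple of $\sigma^*\Lambda_{\omega_{FS}}\eta_j=0$ and $\omega-\omega_0=O(\abs{z}^2)$, the Hermitian endomorphism $\kappa:=i\Lambda\rF_{A_*}^\circ$ satisfies
\begin{equation}
  \label{Eq_Kappa}
  \sup_{\dot B_1}\,\abs{z}^k\abs{\nabla^k\kappa}<\infty\quad\text{for all }k\geq0.
\end{equation}

Identify $(E,\delbar_A)$ with $(\sigma^*F,\delbar_{A_*})\cong\sigma^*\sF$.
Write $H=e^\varphi\,\sigma^*K(h\,\cdot,\cdot)$ with $\varphi$ a real function and $h$ a positive definite Hermitian endomorphism with $\det h=1$.
Then $A=A_*+h^{-1}\del h+\del\varphi\cdot\id$.
Hence
\begin{equation}
  \label{Eq_Curvature}
  \rF_A^\circ-\rF_{A_*}^\circ=\delbar(h^{-1}\del h),
\end{equation}
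and the $\P$HYM condition reads
\begin{equation}
  \label{Eq_PHYM}
  i\Lambda\delbar(h^{-1}\del h)+\kappa=0.
\end{equation}

\begin{theorem}
  \label{Thm_Metric}
  In this situation there are positive constants $N$, $\alpha$ and $C_k$ such that
  \begin{equation*}
    N^{-1}\leq h\leq N \quad\text{on }\dot B_1
    \qandq
    \abs{z}^k\abs{\nabla^kh}\leq C_k\abs{z}^\alpha \quad\text{on }\dot B_{3/4}\text{ for all }k\geq1.
  \end{equation*}
  Here $\alpha$ depends only on $\omega$ and $A_*$, while $N$ and $C_k$ depend in addition on $\max_{S_1}\tr h$.
\end{theorem}

This implies Theorem~\ref{Thm_Main}.
Indeed, $e^{\varphi/2}h^{1/2}\colon(E,H)\to\sigma^*(F,K)$ is an isometry, and it takes $A$ to $A_*+a$ plus a scalar $1$--form, with
\begin{equation*}
  a:=h^{-1/2}\del h^{1/2}-(\delbar h^{1/2})h^{-1/2}.
\end{equation*}
This expression is linear in $\nabla h$, with coefficients that are smooth functions of $h$.
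Therefore $\abs{z}^{k+1}\abs{\nabla^ka}\leq D_k\abs{z}^\alpha$ on $\dot B_{3/4}$.
The constants have the stated dependence because $S_1\subset B_R\setminus B_{R/2}$.\footnote{%
  The isomorphism $(E,\delbar_A)\cong\sigma^*\sF$ can be chosen in terms of $A|_{B_R\setminus B_{R/2}}$ alone.
  Any isomorphism over the annulus differs from the given one by an automorphism of $\sigma^*\sF$.
  That automorphism and its inverse extend to the punctured ball by Hartogs' theorem, since $\End(\sigma^*\sF)$ is a holomorphic subbundle of a trivial bundle.}
The rest of the paper proves Theorem~\ref{Thm_Metric}.

\paragraph{Conventions and notation.}

Inequalities between Hermitian endomorphisms are inequalities of quadratic forms.
Real numbers stand for multiples of the identity, and $\abs{\cdot}$ is the operator norm.
A \emph{solution} is any smooth positive definite Hermitian $h$ satisfying \eqref{Eq_PHYM}, with no condition on its determinant or curvature.
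We set $\Delta:=\nabla^*\nabla$, formed with $\omega$, so that subharmonic means $\Delta u\leq0$.
The letter $c$ denotes constants depending only on $\omega$, $A_*$ and any subscripts.
From linear elliptic theory we use Green's functions, solvability of the Dirichlet problem for $\Delta$ on an annulus, the interior $W^{2,p}$ and Schauder estimates, and the mean value inequality; see \cite{GT}.

\section{A matrix maximum principle}

At a given point, choose constant vector fields $\xi_1,\ldots,\xi_n$ of type $(1,0)$ that form a unitary frame for $\omega$ there.
Write $\nabla_j:=\nabla_{\xi_j}$ and $\nabla_{\bar\jmath}:=\nabla_{\bar\xi_j}$.
At that point $i\Lambda\eta=\sum_j\eta(\xi_j,\bar\xi_j)$ for any $(1,1)$--form $\eta$ and, because $\omega$ is K\"ahler, $\Delta=-\sum_j(\nabla_{\bar\jmath}\nabla_j+\nabla_j\nabla_{\bar\jmath})$.

\begin{prop}
  \label{Prop_Subharmonic}
  Every solution $h$ satisfies $\Delta h\leq2\abs{\kappa}\abs{h}$ and $\Delta h^{-1}\leq2\abs{\kappa}\abs{h^{-1}}$.
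\end{prop}

\begin{proof}
  For a constant vector field $\xi$ of type $(1,0)$ we have $\delbar(h^{-1}\del h)(\xi,\bar\xi)=-\nabla_{\bar\xi}(h^{-1}\nabla_\xi h)$.
  Expanding gives
  \begin{equation}
    \label{Eq_Levi}
    \nabla_{\bar\xi}\nabla_\xi h=(\nabla_\xi h)^*h^{-1}\nabla_\xi h-h\,\delbar(h^{-1}\del h)(\xi,\bar\xi).
  \end{equation}
  Sum over the frame, use \eqref{Eq_PHYM}, and add the adjoint to obtain
  \begin{equation}
    \label{Eq_Laplace}
    \Delta h=-2\sum_j(\nabla_jh)^*h^{-1}\nabla_jh-h\kappa-\kappa h.
  \end{equation}
  Since $h^{-1}\nabla_jh=-(\nabla_jh^{-1})h$, the same computation yields
  \begin{equation*}
    \Delta h^{-1}=-2\sum_j(\nabla_jh^{-1})\,h\,(\nabla_jh^{-1})^*+h^{-1}\kappa+\kappa h^{-1}.
  \end{equation*}
  Both sums are positive semidefinite.
\end{proof}

\begin{prop}
  \label{Prop_MP}
  There is a constant $c_0$, depending only on $\omega$, with the following property.
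  Let $r\leq1$, let $\Omega$ be either $\dot B_r$ or an annulus $\set{s\leq\abs{z}\leq r}$, and let $u$ be a smooth Hermitian endomorphism or real function on $\Omega$.
  Suppose that $\Delta u\leq b$ for a constant $b\geq0$ and that $u\leq0$ on the boundary spheres of $\Omega$.
  If $\Omega=\dot B_r$, suppose also that $u\leq o(\abs{z}^{2-2n})$ as $z\to0$.
  Then $u\leq c_0br^2$.
\end{prop}

\begin{proof}
  As $\abs{z}^2$ is strictly plurisubharmonic, we can choose $c_0>0$ with $c_0\Delta\abs{z}^2\leq-1$.
  Let $G>0$ be Green's function of $(B_R,\omega)$ with pole at $0$; near the pole it is comparable to $\abs{z}^{2-2n}$.
  For $\epsilon>0$,
  \begin{equation*}
    w:=u-c_0(b+\epsilon)(r^2-\abs{z}^2)-\epsilon G
  \end{equation*}
  satisfies $\Delta w\leq-\epsilon$, and it is negative on the boundary spheres and near $0$.
  If the largest eigenvalue of $w$ were positive somewhere, it would attain its maximum at an interior point $z$, with a unit eigenvector $e$.
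  Transport $e$ in parallel along a geodesic through $z$.
  Then $\langle we,e\rangle$ has a maximum at $z$, so its second derivative there is non-positive.
  Summing over orthonormal directions gives $\langle(\Delta w)e,e\rangle\geq0$, a contradiction.
  Hence $w\leq0$, and we let $\epsilon\to0$.
\end{proof}

\section{A priori \texorpdfstring{$C^0$}{C0} bound}

This section contains the only use of admissibility.

\begin{prop}
  \label{Prop_C0}
  The endomorphism $h$ in Theorem~\ref{Thm_Metric} satisfies $N^{-1}\leq h\leq N$ on $\dot B_1$, with $N$ depending only on $\omega$, $A_*$ and $\max_{S_1}\tr h$.
\end{prop}

\begin{proof}
  Since $\det h=1$, the function $u:=\log\tr h$ is non-negative, and it suffices to bound it from above.
  By the Cauchy--Schwarz inequality, $\abs{\tr\nabla_\xi h}^2\leq\tr h\cdot\tr\bigl((\nabla_\xi h)^*h^{-1}\nabla_\xi h\bigr)$.
  Thus \eqref{Eq_Levi} and \eqref{Eq_Curvature} give
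  \begin{equation*}
    -\del_{\bar\xi}\del_\xi u\leq\frac{\tr\bigl(h\,(\rF_A^\circ-\rF_{A_*}^\circ)(\xi,\bar\xi)\bigr)}{\tr h}.
  \end{equation*}
  Summing over a unitary frame shows that $\Delta u\leq2\abs{\kappa}\leq c$.
  Taking $\xi=\del/\del z_1$ instead, and noting that $\tr(h\rF_A^\circ)=\tr(h\cdot h^{1/2}\rF_A^\circ h^{-1/2})$, shows that
  \begin{equation*}
    -\del_{\bar z_1}\del_{z_1}u\leq c\phi
    \quad\text{with}\quad
    \phi:=\abs{\rF_A}_H+\abs{\rF_{A_*}}\in L^2(B_1).
  \end{equation*}

  For $\zeta\in\C^{n-1}$ with $0<\abs{\zeta}<1$, the disc $D_\zeta:=\set{z\in\bar B_1:(z_2,\ldots,z_n)=\zeta}$ misses the origin and has its boundary on $S_1$.
  Its Green's function is at most $\frac1{2\pi}\log(2/\abs{z-z'})$, and so is uniformly bounded in $L^2$.
  Therefore
  \begin{equation*}
    \max_{D_\zeta}u\leq\max_{S_1}u+c\Abs{\phi}_{L^2(D_\zeta)}.
  \end{equation*}
  The right-hand side is square integrable in $\zeta$, and $D_\zeta\cap B_t$ has area at most $\pi t^2$.
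  Hence $\int_{B_t}u^2=O(t^2)$.
  The mean value inequality \cite[Theorem 9.20]{GT} for $\Delta u\leq c$, on the ball of radius $\abs{z}/2$ about $z$, now gives
  \begin{equation*}
    u(z)^2\leq c\abs{z}^{-2n}\int_{B_{2\abs{z}}}u^2+c\abs{z}^4=O(\abs{z}^{2-2n})
    \quad\text{for }\abs{z}\leq1/2.
  \end{equation*}
  So $u=O(\abs{z}^{1-n})=o(\abs{z}^{2-2n})$, and Proposition~\ref{Prop_MP} yields $u\leq\max_{S_1}u+c$.
\end{proof}

\section{A priori oscillation estimate}

The decay in Theorem~\ref{Thm_Metric} comes from the following estimate.

\begin{prop}
  \label{Prop_Oscillation}
  There is a $\beta>0$, depending only on $\omega$ and $A_*$, with the following property.
  If $h$ is a solution on $\dot B_1$ with $N^{-1}\leq h\leq N$, then for each $r\in(0,1]$ there is a parallel Hermitian endomorphism $p_r$ with
  \begin{equation*}
    \abs{h-p_r}\leq c_Nr^\beta\quad\text{on }\dot B_r.
  \end{equation*}
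\end{prop}

We first prove a linear counterpart.

\begin{prop}
  \label{Prop_Linear}
  There is a $\tau\in(0,1/2]$, depending only on $\omega$ and $A_*$, with the following property.
  If $r\leq1$ and $f$ is a Hermitian endomorphism on $\set{\tau^2r\leq\abs{z}\leq r}$ with $\Delta f=0$ and $0\leq f\leq1$, then $\abs{f-x}\leq1/8$ on $S_{\tau r}$ for some parallel $x$ with $0\leq x\leq1$.
\end{prop}

\begin{proof}
  Otherwise there are counterexamples $(\tau_i,r_i,f_i)$ with $\tau_i\to0$.
  Set $t_i:=\tau_ir_i$.
  The section $m_{t_i}^*f_i$ is defined on $\set{\tau_i\leq\abs{z}\leq\tau_i^{-1}}$ and is harmonic for $t_i^{-2}m_{t_i}^*\omega$, which tends to $\omega_0$.
  By the interior estimates, a subsequence converges in $C^2_{\mathrm{loc}}(\C^n\setminus\set{0})$ to an $\omega_0$--harmonic section $x$ with $0\leq x\leq1$.
  We reach a contradiction once we show that $x$ is parallel.

  Let $\psi$ be an eigensection of the connection Laplacian on $S_1$ with eigenvalue $\lambda\geq0$.
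  The function $y(t):=\int_{S_1}\langle m_t^*x,\psi\rangle$ solves $t^2y''+(2n-1)ty'=\lambda y$.
  It is therefore a linear combination of the two powers $t^\gamma$ with $\gamma(\gamma+2n-2)=\lambda$.
  Being bounded on $(0,\infty)$, it vanishes if $\lambda>0$ and is constant if $\lambda=0$.
  Thus $x$ is the pullback of a parallel section over $S_1$.
\end{proof}

We say that $h$ is \emph{$\delta$--pinched} on $\dot B_r$ if $p\leq h\leq(1+\delta)p$ on $\dot B_r$ for some positive definite parallel $p$.
Fix $r_0\in(0,1]$ such that $4c_0r_0\sup_{\dot B_1}\abs{\kappa}\leq1/16$.

\begin{prop}
  \label{Prop_Pinching}
  Let $r\leq r_0$ and $\delta\geq r$.
  A solution that is $\delta$--pinched on $\dot B_r$ is $\frac34\delta$--pinched on $\dot B_{\tau r}$.
\end{prop}

\begin{proof}
  A parallel $p$ commutes with the curvature of $A_*$, hence with $\kappa$.
  So $p^{-1/2}hp^{-1/2}$ is again a solution, and we may assume that $1\leq h\leq1+\delta$.
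  Define $u,v\geq0$ by
  \begin{equation*}
    h=1+\delta u \qandq (1+\delta)h^{-1}=1+\delta v.
  \end{equation*}
  Since $t+(1+\delta)/t\leq2+\delta$ for $t\in[1,1+\delta]$, we have
  \begin{equation*}
    u+v\leq1.
  \end{equation*}
  By Proposition~\ref{Prop_Subharmonic}, $\Delta u$ and $\Delta v$ are at most $b:=2(1+\delta^{-1})\sup\abs{\kappa}$.
  The hypotheses on $r$ and $\delta$ ensure that $c_0br^2\leq1/16$.

  Let $f$ be the harmonic section on $\set{\tau^2r\leq\abs{z}\leq r}$ that agrees with $u$ on the boundary.
  On the boundary we also have $v\leq1-f$.
  Proposition~\ref{Prop_MP} therefore gives
  \begin{equation*}
    0\leq f\leq1,\qquad u\leq f+\tfrac1{16},\qquad v\leq1-f+\tfrac1{16}.
  \end{equation*}
  With $x$ as in Proposition~\ref{Prop_Linear}, it follows that $u\leq x+\frac3{16}$ and $v\leq1-x+\frac3{16}$ on $S_{\tau r}$.
  As $x$ is parallel, Proposition~\ref{Prop_MP} on $\dot B_{\tau r}$ shows that $u\leq x+\frac14$ and $v\leq\frac54-x$ there.
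  In other words,
  \begin{equation*}
    h\leq P:=1+\delta(x+\tfrac14)
    \qandq
    (1+\delta)h^{-1}\leq Q:=1+\delta(\tfrac54-x)
    \quad\text{on }\dot B_{\tau r}.
  \end{equation*}
  The endomorphisms $P$ and $Q$ are parallel and positive definite, they commute, and $P+Q=2+\frac32\delta$.
  Hence
  \begin{equation*}
    PQ\leq(1+\tfrac34\delta)^2\leq(1+\tfrac34\delta)(1+\delta).
  \end{equation*}
  Inversion reverses the order of positive definite matrices, so $q:=(1+\delta)Q^{-1}$ satisfies
  \begin{equation*}
    q\leq h\leq P\leq(1+\tfrac34\delta)q\quad\text{on }\dot B_{\tau r}.
    \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_Oscillation}]
  The solution $h$ is $N^2$--pinched on $\dot B_1$.
  Set $\delta_\ell:=(3/4)^\ell N^2$, and note that $\delta_\ell\geq\tau^\ell r_0$.
  By induction, $h$ is $\delta_\ell$--pinched on $\dot B_{\tau^\ell r_0}$ for all $\ell\geq0$.
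  The corresponding $p$ satisfies $0\leq h-p\leq\delta_\ell p\leq\delta_\ell N$ there.
  The assertion follows with $\beta$ defined by $\tau^\beta=3/4$.
\end{proof}

\section{Proof of Theorem~\ref{Thm_Metric}}

Proposition~\ref{Prop_C0} provides $N$.
It remains to estimate the derivatives of a solution $h$ on $\dot B_1$ with $N^{-1}\leq h\leq N$.

\begin{step}
  \label{Step_Liouville}
  If $g$ is a positive definite matrix function on $\C^n$ with $\Lambda_{\omega_0}\delbar(g^{-1}\del g)=0$ and $N^{-1}\leq g\leq N$, then $g$ is constant.
\end{step}

Apply Proposition~\ref{Prop_Oscillation} to $m_t^*g$, with $\sF$ trivial, $A_*$ the product connection and $\omega=\omega_0$.
It shows that the oscillation of $g$ on $B_s$ is at most $2c_N(s/t)^\beta$ for all $t\geq s$.
Now let $t\to\infty$.

\begin{step}
  \label{Step_Gradient}
  We have $\min\set{\abs{z},1-\abs{z}}\cdot\abs{\nabla h}\leq c_N$ on $\dot B_1$.
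\end{step}

It suffices to bound the maximum of $d\abs{\nabla h}$ on $\set{s\leq\abs{z}\leq1}$ independently of $s>0$, where $d$ is the Euclidean distance to the boundary of this annulus.
If there is no such bound, then there are solutions $h_i$ with $N^{-1}\leq h_i\leq N$, and annuli, for which the maxima $M_i$ tend to infinity.
Let $M_i$ be attained at $z_i$ and set $\lambda_i:=\abs{\nabla h_i(z_i)}$.
On the ball of radius $M_i/(2\lambda_i)$ about $z_i$ we have $\abs{\nabla h_i}\leq2\lambda_i$.

Dilate this ball by $\lambda_i$ and trivialise the bundle by parallel transport from its centre.
Since $\lambda_i\abs{z_i}\geq M_i\to\infty$, the rescaled $A_*$ tends to the product connection and, by \eqref{Eq_Kappa}, the rescaled $\kappa$ tends to zero.
Along a subsequence, the rescaled K\"ahler forms tend to a constant one, which we take to be $\omega_0$ after a linear change of coordinates.
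All of these limits hold in $C^\infty_{\mathrm{loc}}(\C^n)$.

The rescaled $h_i$ have bounded gradient, so the right-hand side of \eqref{Eq_Laplace} is bounded.
The $W^{2,p}$ and Schauder estimates then bound them locally in every $C^k$.
A subsequence converges to a function $g$ as in Step~\ref{Step_Liouville} with $\nabla g(0)\neq0$, a contradiction.

\begin{step}
  We have $\abs{z}^k\abs{\nabla^kh}\leq c_{k,N}\abs{z}^{\beta/2}$ on $\dot B_{3/4}$ for all $k\geq1$.
\end{step}

For $r\leq3/4$, the endomorphism $h_r:=m_r^*h$ satisfies \eqref{Eq_Laplace} on $\set{1/4\leq\abs{z}\leq7/6}$, with $\omega$ and $\kappa$ replaced by $r^{-2}m_r^*\omega$ and $r^2m_r^*\kappa$.
The equation is uniformly elliptic and these data are bounded in every $C^k$, independently of $r$.
By Step~\ref{Step_Gradient}, $\Abs{h_r}_{C^1}\leq c_N$ on this annulus.
The $W^{2,p}$ and Schauder estimates therefore give $\Abs{h_r}_{C^k}\leq c_{k,N}$ on $\set{1/2\leq\abs{z}\leq1}$.
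On this smaller annulus, Proposition~\ref{Prop_Oscillation} and the interpolation inequality for $C^k$ norms yield
\begin{equation*}
  \Abs{h_r-p_r}_{C^k}\leq c_k\Abs{h_r-p_r}_{C^0}^{1/2}\Abs{h_r-p_r}_{C^{2k}}^{1/2}\leq c_{k,N}\,r^{\beta/2}.
\end{equation*}
Since $\nabla p_r=0$, scaling back proves the claim.
Theorem~\ref{Thm_Metric} follows with $\alpha=\beta/2$.
\qed

\end{document}
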